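\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Weights and Hodge types of Milnor fibers]
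{Weights and Hodge types of the Milnor fibers of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the Milnor fiber of a hyperplane arrangement. Dimca and Lehrer showed that the non-trivial monodromy eigenspaces of $H^j(F)$ have weights at most $2j-1$. For each arrangement and each eigenvalue we find the best bound of the form $2j-\delta$, and express it in terms of the intersection lattice. We then trace the weights in every degree to the edges of the arrangement, and determine all the Hodge types which occur for essential arrangements in $\PP^n$. In particular, the weight $2j-1$ is possible exactly when $n-2\le j\le n$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\A$ be an arrangement of $d$ hyperplanes through the origin of $E=\C^{n+1}$, with equations $\ell_H=0$, and put $Q=\prod_{H\in\A}\ell_H$. We write $N\subset E$ and $M\subset\PP^n$ for the two complements, and $F=Q^{-1}(1)$ for the Milnor fiber. All our arrangements are \emph{essential}, that is, their hyperplanes have only the origin in common. This is no restriction, since dividing by the common intersection only removes an affine space factor from $F$.

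The monodromy $h$ of $F$ is multiplication by $\exp(2\pi\sqrt{-1}/d)$. For $\be\in\mu_d$, let $H^j(F)_\be$ be the $\be$-eigenspace of $h^*$ on $H^j(F,\C)$, and let $h^{p,q}(H^j(F),\be)$ be its mixed Hodge numbers. The eigenspace for $\be=1$ is $H^j(M,\C)$, which has type $(j,j)$. We denote the sum of the others by $H^j(F)_{\ne1}$.

Dimca and Papadima \cite{DP}, and Budur, Dimca and Saito \cite{BDS}, proved that $H^1(F)_{\ne1}$ is pure of weight $1$. Dimca and Lehrer \cite[Theorem 1.3]{DL1} extended this to all degrees by showing that
\begin{equation}\label{eqDL}
\Gr^W_{2j}H^j(F)_{\ne1}=0,
\end{equation}
and they gave a line arrangement for which both remaining weights occur in $H^2(F)_{\ne1}$. Sufficient conditions for the purity of particular eigenspaces can be found in \cite[Proposition 4.1]{D} and \cite[Section 5]{DL2}. The equivariant Hodge-Deligne polynomial of $F$ is not determined by the weak combinatorial data \cite{DL1}, while the ordinary one is locally constant among arrangements with a given matroid \cite{KU}.

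\bigskip

In this paper we find the optimal form of \eqref{eqDL} in two senses: for a given arrangement and eigenvalue, and for given $n$ and $j$.

An \emph{edge} is an intersection of hyperplanes of $\A$. We count $E$ and $0$ as edges, and call the other edges \emph{proper}. Let $d_X$ be the number of hyperplanes containing the edge $X$. For two edges $X\supsetneq Z$, the hyperplanes which contain $Z$ and do not contain $X$ induce an essential arrangement $\A(X,Z)$ in $X/Z$. Let $M(X,Z)$ be its projective complement, and let $F_X$ be the Milnor fiber of the localization $\A(E,X)$. We call a chain of edges
\begin{equation}\label{eqchain}
E=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_k\supsetneq X_{k+1}=0
\end{equation}
\emph{$\be$-resonant of length $k$} if $\be^{d_{X_l}}=1$ for all $l$, and each $\A(X_l,X_{l+1})$ is irreducible, i.e.\ is not a product. If such chains exist, we put $\delta(\be)=n-k$, where $k$ is their maximal length.

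\begin{thm}\label{thm1}
Let $\be\in\mu_d$. If there is no $\be$-resonant chain, then $H^*(F)_\be=0$. Otherwise
$$\Gr^W_wH^j(F)_\be=0\quad\text{for all $j$ and all $w>2j-\delta(\be)$,}$$
and
$$\Gr^W_{2n-\delta(\be)}H^n(F)_\be\ne0.$$
In particular, the intersection lattice determines the largest weight of $H^*(F)_\be$.
\end{thm}

If $\be\ne1$, the edge $X_1$ of a resonant chain is not a hyperplane. Hence $\delta(\be)\ge1$, which gives \eqref{eqDL}. In degrees $j<n$ there is a further restriction. A weight larger than $j$ requires a proper edge whose Milnor fiber has cohomology at least $n-j$ steps below its own top degree.

\begin{thm}\label{thm2}
Let $\be\in\mu_d$.

\noindent (i) If $\Gr^W_wH^j(F)_\be\ne0$, then there is an edge $X\ne E$ with $\dim X\ge w-j$ such that $H^i(F_X)_\be\ne0$ for some $i\le j-\dim X$.

\noindent (ii) If $h^{j,q}(H^j(F),\be)\ne0$, then there is an edge $X\ne E$ with $\dim X\ge q$ such that $h^{i,0}(H^i(F_X),\be)\ne0$ for $i=j-\dim X$.
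\end{thm}

For $\be\ne1$ we have $i\ge1$, so (i) also contains \eqref{eqDL}. Part (ii) leads to the complete list of possible Hodge types.

\begin{thm}\label{thm3}
Let $1\le j\le n$. There is an essential arrangement in $\PP^n$ for which the type $(p,q)$ occurs in $H^j(F)_{\ne1}$ if and only if $p+q\ge j$ and one of the following holds:

\noindent (a) $\max(p,q)<j$;

\noindent (b) $\max(p,q)=j$ and $n-j<3|p-q|$.
\end{thm}

The case $p=q=j$ is \eqref{eqDL}. Taking $w=p+q$, we obtain the list of possible weights.

\begin{cor}\label{cor1}
Let $1\le j\le n$. As $\A$ runs over the essential arrangements in $\PP^n$, the weights which occur in $H^j(F)_{\ne1}$ are exactly the integers $w$ with
$$j\le w\le 2j-1\ \text{ if } j\ge n-2,\qquad\quad j\le w\le 2j-2\ \text{ if } j\le n-3.$$
\end{cor}

\begin{rk}\label{rem1}
(i) For instance, $H^2(F)_{\ne1}$ is pure of weight $2$ when $n\ge5$, and has type $(1,1)$ when $n\ge8$. Both bounds are sharp, and the group can be non-zero for every $n\ge2$.

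(ii) All the examples used for Theorem \ref{thm3} are defined over $\Q$. In case (a) the eigenvalue can be any root of unity $\be\ne1$. In case (b) we use a cube root of unity, and we do not claim that the inequality is sharp for each eigenvalue separately.

(iii) For $j=1$, the closest earlier restriction on $n$ is the theorem of Pereira and Yuzvinsky \cite{PY} that there are no essential multinets in $\PP^n$ for $n\ge5$.
\end{rk}

Section \ref{sec2} collects the Hodge theory we need, and Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}. In Section \ref{sec4} we bound the codimension of the edge given by Theorem \ref{thm2} (ii). Two ideas from incidence geometry enter there. One is the repeated use of Kelly's theorem \cite{K}, which comes from Geelen and Kroeker \cite{GK}. The other is to move a configuration into a balanced position and then compare traces, as in Dvir, Saraf and Wigderson \cite{DSW} and de Borbon and Panov \cite{dBP}. Theorem \ref{thm3} is proved in Section \ref{sec5}.

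\section{Twisted logarithmic forms} \label{sec2}

The arrangements $\A(X,Z)$ come with multiplicities, so we work in a more general setting. Give each $H\in\A$ an exponent $a_H\in\Q$, with $\sum_Ha_H\in\Z$, and put $a_X=\sum_{H\supset X}a_H$. The exponent of a hyperplane of $\A(X,Z)$ is the sum of the exponents of the hyperplanes inducing it.

A \emph{twisted form} on $N$ is the product of $\prod_H\ell_H^{a_H}$ with a regular algebraic form. It is a twisted form on $M$ if it is homogeneous of degree $0$ and its contraction with the Euler field vanishes. The twisted forms on $M$ compute the cohomology of a rank one local system $L$ of finite order. The space $H^*(M,L)$ is an eigenspace in the cohomology of a finite cyclic cover $\tilde M$, from which it gets its Hodge and weight filtrations. If all the exponents are equal to $\al$, then $H^*(M,L)=H^*(F)_\be$ with $\be=\exp(-2\pi\sqrt{-1}\,\al)$. When $a_Z-a_X\in\Z$, we also write $L$ for the corresponding local system on $M(X,Z)$.

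Let $Y$ be obtained from $\PP^n$ by blowing up all the proper edges, in order of increasing dimension, and define $Y(X,Z)$ in the same way from $\A(X,Z)$. By \cite{DCP}, $D=Y\setminus M$ is a simple normal crossing divisor, with one component $D_X$ for each proper edge. The intersection $D_S=\bigcap_{X\in S}D_X$ is non-empty exactly when $S=\{X_1,\dots,X_k\}$ is a chain as in \eqref{eqchain}. In this case $D_S$ and its open stratum are
\begin{equation}\label{eqstrata}
D_S=\prod_{l=0}^kY(X_l,X_{l+1}),\qquad D_S^\circ=\prod_{l=0}^kM(X_l,X_{l+1}).
\end{equation}
We allow $S=\emptyset$, with $D_\emptyset=Y$. Let $\iota:M\to Y$ be the inclusion and put $\bar L=\iota_*L$. The restriction of $\bar L$ to $D_S^\circ$ is zero unless $a_X\in\Z$ for all $X\in S$, and then it is the external product of the local systems $L$ on the factors.

For an edge $X\ne E$, choose a linear complement $E'$ and put $\sigma_s(u+x)=su+x$ for $u\in E'$ and $x\in X$. A non-zero twisted form $\omega$ on $N$ has an expansion
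\begin{equation}\label{eqorder}
\sigma_s^*\omega=s^{\nu}(\omega_0+s\omega_1+\cdots),\qquad\omega_0\ne0,
\end{equation}
and we put $\nu_X(\omega)=\nu\in a_X+\Z$. For a form on $M$ and a proper edge, this is the order of $\omega$ along $D_X$ with respect to a local frame of $\Omega_Y^*(\log D)$. Contraction with a constant vector $v$ lowers $\nu_X$ by at most $1$, and does not lower it if $v\in X$.

A twisted form on $M$ is \emph{logarithmic} if $\nu_X(\omega)\ge0$ for all $X$. Equivalently, it has logarithmic poles on one, and hence on every, normal crossing compactification of $\tilde M$. Such a form has iterated residues $\Res_S\omega$ on the $D_S$, which are zero unless $a_X\in\Z$ for all $X\in S$.

We use the following standard facts. They come from Deligne's theory \cite{De}, in the version of \cite[Section 1]{St} for quotient singularities, applied to the normalization of $Y$ in $\tilde M$. See \cite{Sa} for the weight filtration on perverse sheaves. They hold for any smooth projective variety with a simple normal crossing divisor.

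\medskip

\noindent (H1) The perverse sheaf $R\iota_*L[n]$ has pure graded pieces
$$\Gr^W_{n+k}R\iota_*L[n]=\bigoplus_{|S|=k}\bar L|_{D_S}[n-k](-k).$$
Up to a Tate twist, Verdier duality exchanges each summand with the corresponding one for $L^\vee$. The space $\Gr^W_{j+k}H^j(M,L)$ is a subquotient of $\bigoplus_{|S|=k}H^{j-k}(D_S,\bar L)(-k)$.

\medskip

\noindent (H2) Logarithmic forms are closed, and those of degree $j$ map isomorphically onto the $j$-th step of the Hodge filtration of $H^j(M,L)$. The class of a logarithmic $j$-form $\omega$ lies in $W_{j+k}$ if and only if $\Res_S\omega=0$ whenever $|S|=k+1$.

\medskip

A logarithmic form without residues is said to be \emph{of the first kind}. These are the twisted forms which extend holomorphically to a smooth compactification of $\tilde M$. In degree $j$ they give the part of type $(j,0)$ of $H^j(M,L)$. In degree $0$ they are constants, so they vanish unless all the exponents are integers.

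Let $\Omega(X,Z)$ be the graded space of forms of the first kind for $\A(X,Z)$. By convention it is $0$ if $a_Z-a_X\notin\Z$, and it is $\C$ if $X=Z$. By the K\"unneth formula, the forms of the first kind on a product \eqref{eqstrata} make up the tensor product of these spaces. Restriction to $D_X$ therefore defines a map
$$\spe_X:\Omega(E,0)\to\Omega(E,X)\otimes\Omega(X,0).$$
It sends $\omega$ to the term $\omega_0$ of \eqref{eqorder} if $\nu_X(\omega)=0$, and to $0$ otherwise. We also put $\spe_E\omega=1\otimes\omega$ and $\spe_0\omega=\omega\otimes1$. For $X\supset Z$, restricting to $D_X\cap D_Z$ in two ways gives
\begin{equation}\label{eqcoass}
(1\otimes\spe_Z)\circ\spe_X=(\spe_X\otimes1)\circ\spe_Z.
\end{equation}

\section{Localization at the edges} \label{sec3}

\subsection{Proof of Theorem \ref{thm1}}

\proof
Suppose that $\Gr^W_wH^j(M,L)\ne0$, and put $c=2j-w$. By (H1), $H^c(D_S,\bar L)\ne0$ for some chain $S$. Choose a chain $T$ which is maximal with the property that $H^b(D_T,\bar L)\ne0$ for some $b\le c$. The boundary $D_T\setminus D_T^\circ$ is a union of strata $D_{T'}$ with $T'\supsetneq T$, so the Mayer-Vietoris spectral sequence shows that it has no $\bar L$-cohomology in degrees $\le c$. Hence $H^b_c(D_T^\circ,\bar L)\ne0$. As $D_T^\circ$ is smooth and affine, we get
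\begin{equation}\label{eqc}
c\ge b\ge n-|T|.
\end{equation}
Moreover $a_X\in\Z$ for all $X\in T$, and each factor $M(X_l,X_{l+1})$ of $D_T^\circ$ has non-zero compactly supported cohomology with coefficients in $L$.

If $\A(X_l,X_{l+1})$ has $s$ irreducible factors, then $M(X_l,X_{l+1})$ is the product of their projective complements and a torus $(\C^*)^{s-1}$. The local system must be trivial on this torus, which means that the exponents of each irreducible factor have an integral sum. Intersecting with the hyperplanes of one factor at a time, we refine $T$ to a $\be$-resonant chain. So resonant chains exist, and \eqref{eqc} gives $c\ge\delta(\be)$.

It remains to prove the non-vanishing. We prove the following for arbitrary exponents, by induction on $k$: if there is a chain \eqref{eqchain} with all $a_{X_l}\in\Z$ and all $\A(X_l,X_{l+1})$ irreducible, then $H^n(M,L)$ has a weight $\ge n+k$.

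If $k=0$, then $\A$ is irreducible, so $\chi(M)\ne0$. A general rank one local system on $M$ has cohomology only in degree $n$. For both facts see \cite{STV}. The character torus of $M$ is connected, so $H^n(M,L)\ne0$ by semicontinuity. Its weights are at least $n$ because $M$ is smooth.

Let $k\ge1$ and $X=X_1$. We claim that $M'=M\cup D_X^\circ$ is affine. Choose $H_0\supset X$ and $H_1\not\supset X$ in $\A$, and a complement $E'\subset H_1$ of $X$. Consider the affine space of triples $(s,u,x)\in\C\times E'\times X$ with $\ell_{H_0}(u)=\ell_{H_1}(x)=1$. Then $M'$ is the open subset of this space where
$$\prod_{H\supset X}\ell_H(u)\prod_{H\not\supset X}\ell_H(su+x)\ne0,$$
which proves the claim. Since $\bar L$ is a local system on $M'$ and $H^{n+1}(M',\bar L)=0$, the Gysin sequence gives a surjection
$$H^n(M,L)\to H^{n-1}(D_X^\circ,\bar L)(-1),$$
which is strictly compatible with the weights. The space $H^{n-1}(D_X^\circ,\bar L)$ is the tensor product of the top degree cohomology groups of $M(E,X)$ and $M(X,0)$. By the case $k=0$ and the induction hypothesis, it has a weight $\ge(n-1)+(k-1)$. The Tate twist adds $2$, and this completes the induction.
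\endproof

\begin{ex}\label{ex1}
(i) For an essential line arrangement and $\be\in\mu_d\setminus\{1\}$, the weight $3$ occurs in $H^2(F)_\be$ if and only if some point has multiplicity at least $3$ and divisible by the order of $\be$.

(ii) Consider the essential braid arrangement on $g$ points, so that $n=g-2$. Let the order $m$ of $\be$ be a power of an odd prime dividing $\binom g2$. A resonant chain is a sequence of mergers leading from $g$ singletons to one block. Each merger joins two or more blocks into a single block, of size $\equiv0$ or $1$ modulo $m$.

A block of size $sm+\epsilon$, with $\epsilon\in\{0,1\}$, takes at most $2s-1+\epsilon$ mergers. Indeed, if the last merger joins $u$ blocks of size $\equiv0$ and $v$ blocks of size $\equiv1$, then by induction the total is at most $1+2s-2(v-\epsilon)/m-u$. This gives the bound, since $u+v\ge2$ and either $v=\epsilon$ or $v-\epsilon\ge m$. The bound is attained by growing one block through the sizes $m,m+1,2m,2m+1,\dots$. Hence
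$$\delta(\be)=(m-2)\lfloor g/m\rfloor.$$
\end{ex}

\subsection{Proof of Theorem \ref{thm2}}

\proof
We use the embedding of $M$ in $\PP^{d-1}$ given by the functions $1/\ell_H$. Its closure is the reciprocal plane studied in \cite{PS}. Near a point of $D_S^\circ$, with $S=\{X_1\supset\dots\supset X_k\}$, the function $\ell_H$ is a unit times the product of the local equations of those $D_{X_l}$ with $X_l\subset H$. So the embedding extends to a morphism
$$\rho:Y\to\PP^{d-1}.$$
On $D_S^\circ$ this morphism is the projection to $M(E,X_1)$, followed by the embedding with coordinates $1/\ell_H$ for $H\supset X_1$ and $0$ for the other $H$. Thus $\rho(Y)$ is the disjoint union of strata $R_X\cong M(E,X)$, for $X\ne E$, of dimension $n-\dim X$. For a proper edge we have
\begin{equation}\label{eqfibre}
\rho^{-1}(R_X)=M(E,X)\times Y(X,0).
\end{equation}

(i) Put $k=w-j$. If $k=0$ we take $X=0$, so assume that $k\ge1$. Let $G=\Gr^W_{n+k}R\iota_*L[n]$. By (H1), $R\rho_*G$ is supported on the strata $R_X$ with $\dim X\ge k$. By \eqref{eqfibre} and proper base change, its cohomology sheaves on $R_X$ are sums of copies of $L$, and they vanish if $a_X\notin\Z$. By duality, the same holds for the cohomology sheaves of $e_X^!R\rho_*G$, where $e_X$ is the inclusion of $R_X$.

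The complex $K=R\rho_*R\iota_*L[n]$ is perverse, because $\rho\circ\iota$ is an affine embedding. Let $P=\Gr^W_{n+k}K$. The weight spectral sequence for $\rho$ shows that $P$ is a subquotient of ${}^p\mathcal H^0R\rho_*G$. By semisimplicity and the decomposition theorem \cite{Sa}, $P$ is a direct summand of $R\rho_*G$.

Now $\Gr^W_wH^j(M,L)$ is a subquotient of $\mathbb H^{j-n}(\PP^{d-1},P)$, so the latter is not zero. Filtering by the strata, we find an edge $X$ with $\dim X\ge k$, and integers $i,t$ with $i+t=j-n$, such that
$$H^i(R_X,\mathcal H^te_X^!P)\ne0.$$
The coefficients are a sum of copies of $L$, so $H^i(F_X)_\be\ne0$. Since $P$ is perverse, $t\ge-\dim R_X=\dim X-n$. This gives $i\le j-\dim X$.

(ii) Again we may assume that $q\ge1$. By (H2) there is a logarithmic $j$-form $\omega$ whose class lies in $W_{j+q}$ and not in $W_{j+q-1}$. Its residues $\Res_S\omega$ with $|S|=q$ are of the first kind.

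Let $B\subset Y$ be the inverse image under $\rho$ of a general linear subspace of codimension $n-j$. By Bertini's theorem, $B$ is smooth of dimension $j$ and transversal to all the strata. The Lefschetz theorem for quasi-finite maps from a smooth variety to projective space \cite[Part II, 1.2]{GM} says that the pair $(M,M\cap B)$ is $j$-connected. Hence $H^j(M,L)\to H^j(M\cap B,L)$ is injective. By strictness, the class of $\omega|_B$ is not in $W_{j+q-1}$.

By (H2) for $B$, there is a chain $S=\{X_1\supset\dots\supset X_q\}$ such that $\Res_S\omega$ has a non-zero restriction to
$$D_S^\circ\cap B=B'\times\prod_{l=1}^qM(X_l,X_{l+1}).$$
Here $B'\subset M(E,X_1)$ has dimension $i=j-\dim X_1$. The restriction is a form of top degree on this product. So $\Res_S\omega$ has a non-zero K\"unneth component of degree $i$ in the factor $\Omega(E,X_1)$. As $\dim X_1\ge q$, we can take $X=X_1$.
\endproof

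\section{Forms of the first kind and ordinary lines} \label{sec4}

In this section the exponents are arbitrary, and $r=\dim E$. Our aim is the following.

\begin{prop}\label{prop1}
Suppose that no exponent $a_H$ is an integer. If $\Omega(E,0)$ has a non-zero element of degree $j$, then $r\le4j$.
\end{prop}

We will use the maps $\spe_X$ to split a form into pieces which cannot be split further.

\begin{definition}
A non-zero form $\phi\in\Omega(E,0)$ of degree $i\ge1$ is \emph{atomic} if $\spe_X\phi$ has bidegree $(i,0)$ for every proper edge $X$. For $X\ne E$ we then write $\spe_X\phi=\phi_X\otimes1$. We call $X$ \emph{active} if $\phi_X\ne0$, that is, if $\nu_X(\phi)=0$.
\end{definition}

An active edge has codimension at least $i+1$, since $\dim M(E,X)\ge i$. In particular $\nu_H(\phi)>0$ for all $H\in\A$, whether or not $a_H$ is an integer. For $X\supset Z$, formula \eqref{eqcoass} reads
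$$\phi_X\otimes1\otimes1=\spe_X(\phi_Z)\otimes1.$$
So every edge contained in an active edge is active. Moreover, if $Z$ is active, then $\phi_Z$ is an atomic form for $\A(E,Z)$, and its active edges are those of $\phi$ which contain $Z$.

In the next two lemmas, $\phi$ is an atomic form of degree $i$.

\begin{lem}\label{lem1}
(i) If $u_1,\dots,u_i\in E$ are linearly independent, the twisted function $\phi(u_1,\dots,u_i)$ is not identically zero.

(ii) If $U\subset E$ is a linear subspace with $\dim U\le i+1$, there is an active edge $X$ of codimension $i+1$ such that $X\cap U=0$.
\end{lem}

\proof
For a subspace $U$, let $k\le i$ be the largest number of vectors in $U$ whose contraction with $\phi$ is not zero. We claim that if $k<\dim U$, then some active edge $X$ satisfies $X+U=E$. Since active edges have codimension at least $i+1$, this gives (i). It also gives (ii), after enlarging $U$ to dimension $i+1$.

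Complete linear coordinates $t$ on $E/U$ to coordinates $(y,t)$ on $E$. Write $\phi=\sum_I\psi_I\wedge dt_I$, where the $\psi_I$ involve only the differentials $dy$. Then $\psi_I=0$ for $|I|<i-k$, and $\psi_I\ne0$ for some $I$ with $|I|=i-k$. Let $\psi$ be the restriction of such a $\psi_I$ to a general fiber $U_t$ of $E\to E/U$. It is a non-zero twisted $k$-form on the complement of an affine arrangement. Adding the hyperplane at infinity, we regard this as an essential projective arrangement.

The form $\psi$ is logarithmic. To see this, take a normal crossing compactification of the cyclic cover of $N$ on which $t$ extends to a morphism to projective space. Over a dense open subset of the base, all the strata are smooth over the base. There $\psi_I$ is a coefficient of the image of $\phi$ in the graded piece $t^*\Omega^{i-k}\otimes\Omega^k_{\rm rel}(\log)$ of the sheaf of logarithmic $i$-forms.

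The edges of the affine arrangement are the sets $X\cap U_t$ with $X+U=E$. For such an $X$, choose the complement in \eqref{eqorder} inside $U$. Then $\sigma_s$ preserves the fibers, so the order of $\psi$ along $X\cap U_t$ is at least $\nu_X(\phi)$.

Suppose that none of these edges is active, so that all these orders are positive. Let $H\in\A$ with $H\not\supset U$. The affine function $\ell_H|_{U_t}$ has order $\le0$ along every edge at infinity. Therefore $\ell_H^{-\epsilon}\psi$ is a logarithmic form, for new exponents, when $\epsilon>0$ is small and rational. By (H2) both $\psi$ and $\ell_H^{-\epsilon}\psi$ are closed, so $d\ell_H\wedge\psi=0$. (This use of closedness is Bogomolov's.) The $d\ell_H$ span $U^*$, and so $k=\dim U$. This proves the claim.
\endproof

\begin{lem}\label{lem2}
Let $Z$ be a one-dimensional edge. The intersection of the hyperplanes of $\A$ not containing $Z$ has dimension less than $i$.
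\end{lem}

\proof
Otherwise, choose independent vectors $u_1,\dots,u_i$ in this intersection, and put $G=\phi(u_1,\dots,u_i)$. By Lemma \ref{lem1}, $G\ne0$. It is homogeneous of degree $-i$, and $\nu_Z(G)\ge-i$. For $H\not\supset Z$ we have $\nu_H(G)\ge\nu_H(\phi)>0$.

Let $v$ span $Z$, and let $z$ be a general point of a complement of $Z$. The line $y\mapsto z+yv$ meets only the hyperplanes $H\not\supset Z$, and there is at least one of these. So a suitable power of $G(z+yv)$ is a non-zero polynomial in $y$ which has a root. On the other hand,
$$|G(z+yv)|=|y|^{-i}\,|G(y^{-1}z+v)|$$
is bounded as $y\to\infty$, because $\nu_Z(G)\ge-i$. This is a contradiction.
\endproof

We need Kelly's theorem with a small addition, which follows from his proof \cite{K}.

\begin{lem}\label{lem3}
Let $\Sigma$ be a finite set spanning $\PP^3$, and let $\Pi$ be a plane. Some line not contained in $\Pi$ contains exactly two points of $\Sigma$.
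\end{lem}

\proof
By Hirzebruch's inequality \cite{H}, every finite non-collinear subset of $\PP^2(\C)$ meets some line in exactly two or three points. Apply this to the projection of $\Sigma$ from a point $p\in\Sigma\setminus\Pi$. We get a plane $\Pi'$ through $p$ such that $\Sigma\cap\Pi'$ is not collinear and lies on three lines through $p$.

In suitable affine coordinates on $\Pi'$, these lines are $x=0$, $x=1$ and $x=2$. The points $(0,a)$, $(1,b)$, $(2,c)$ are collinear exactly when $a+c=2b$. Embed the $\Q$-span of the second coordinates $\Q$-linearly in $\R$. This produces a real configuration with the same collinear triples. By Melchior's theorem \cite{Me}, it has at least three two-point lines. At most one line of $\Pi'$ lies in $\Pi$.
\endproof

\begin{prop}\label{prop2}
If there is an atomic form $\phi$ of degree $i$, then $r\le3i+2$.
\end{prop}

\proof
Suppose that $r\ge3i+3$. For $c=0,\dots,i$ we construct active edges $V\subset Z$, of dimensions $2c$ and $2c+1$, and a subspace $U\supset V$ with $\dim U/V=c$, such that
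\begin{equation}\label{eqVZU}
H\supset V\ \text{ and }\ H\not\supset Z\quad\Longrightarrow\quad H\supset U\qquad(H\in\A).
\end{equation}
For $c=i$ this contradicts Lemma \ref{lem2}, applied to $\phi_V$.

For $c=0$, take $V=U=0$, and let $Z$ be a one-dimensional edge inside an active edge of codimension $i+1$. The latter exists by Lemma \ref{lem1} (ii).

Suppose that $V,Z,U$ are given for some $c<i$. Passing to $E/V$ and $\phi_V$, we may assume that $V=0$. The ambient space now has dimension $r-2c\ge i+5$. Some hyperplane does not contain $Z$, so $U\cap Z=0$ by \eqref{eqVZU}. Apply Lemma \ref{lem1} (ii) to $\phi_Z$ and $(U+Z)/Z$. It gives an active edge $X\supset Z$ of codimension $i+1$ with $X\cap U=0$. As $\dim X\ge4$, there is a four-dimensional edge $T$ with $Z\subset T\subset X$.

Apply Lemma \ref{lem3} to the equations of $\A(T,0)$, regarded as points of $\PP(T^*)$, and to the plane of linear forms vanishing on $Z$. We get a two-dimensional edge $V'\subset T$ which lies in exactly two hyperplanes $T_1,T_2$ of $\A(T,0)$, with $Z\not\subset T_1$. Put $Z'=T_2$ and $U'=U+T_1$. The edges $V'$ and $Z'$ are active, since they lie in $X$. Also $\dim U'/V'=c+1$, since $U\cap T=0$.

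If $H\supset V'$ and $H\not\supset Z'$, then $H\cap T=T_1$. So $H\not\supset Z$, and $H\supset U$ by \eqref{eqVZU}. Thus $H\supset U'$, and $V',Z',U'$ are as required for $c+1$.
\endproof

For $i\ge2$ we have $3i+2\le4i$. For $i=1$ the case $r=5$ has to be excluded, and for this we use the following lemma.

\begin{lem}\label{lem4}
Consider finitely many distinct points of $\PP^3$, each either red or blue, with at least one red. Give each blue point $b$ a mass $s_b>0$. Suppose that for every line containing $\kappa\ge1$ red points, the total mass $\sigma$ of its blue points satisfies
\begin{equation}\label{eqrb}
\sigma\le\kappa-1,\quad\text{with equality if $\kappa=2$.}
\end{equation}
Then the points do not span $\PP^3$.
\end{lem}

\proof
Suppose that they do. By \eqref{eqrb}, a line through a red and a blue point contains a second red point. So the red points span $\PP^3$. Let $k$ be their number, and let $k_A$ be the number of them in a linear subspace $A$.

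Let $A\ne\PP^3$ be a non-empty subspace spanned by red points, let $p\notin A$ be red, and let $A'$ be the span of $A$ and $p$. Put $t=k_{A'}-k_A$. Sum \eqref{eqrb} over the lines of $A'$ which pass through a fixed red point of $A$ and are not contained in $A$. This shows that the blue mass of $A'\setminus A$ is at most $t$. Each of the $k_A$ lines joining $p$ to a red point of $A$ contains either a third red point or blue mass $1$, in both cases inside $A'\setminus A$. So $k_A\le(t-1)+t$, that is,
$$3k_A\le2k_{A'}-1.$$
It follows that $k\ge7$, that a plane contains fewer than $2k/3$ red points, and that a line contains fewer than $4k/9$.

Hence $k_A<k(\dim A+1)/4$ for every non-empty proper subspace $A$. This is the criterion for the red points to be stable under $SL_4(\C)$, see \cite[Chapter 3]{MFK}. By the Kempf-Ness theorem \cite{KN}, there is then a Hermitian inner product on $\C^4$ such that
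\begin{equation}\label{eqframe}
\sum_{p\ \rm red}\pi_p=\frac k4\,{\rm Id},
\end{equation}
where $\pi_p$ is the orthogonal projection onto the line $p$. Put $\tau(p,p')=\Tr(\pi_p\pi_{p'})-\frac14$. By \eqref{eqframe}, the sum of $\tau(p,p')$ over all red $p$ vanishes for every point $p'$. Therefore
\begin{equation}\label{eqsum}
\sum_{p\ne p'\ \rm red}\tau(p,p')+2\sum_{p\ {\rm red},\ b\ {\rm blue}}s_b\,\tau(p,b)=-\frac{3k}4<0,
\end{equation}
where the first sum is over ordered pairs.

Group the terms of \eqref{eqsum} according to the line spanned by the two points. For a given line, we have $\kappa\ge2$. Let $\mathcal R=\sum\pi_p$ and $\mathcal B=\sum s_b\pi_b$ be the sums over its red and blue points. These operators act on a two-dimensional space, so $\Tr\big((\mathcal R+\mathcal B)^2\big)\ge(\kappa+\sigma)^2/2$. Also $\Tr(\mathcal B^2)\le\sigma^2$. The contribution of the line is
$$\Tr\big((\mathcal R+\mathcal B)^2\big)-\Tr(\mathcal B^2)-\kappa-\frac{\kappa(\kappa-1)+2\kappa\sigma}4\ \ge\ \frac{\kappa(\kappa-3)}4+\frac{\sigma(\kappa-\sigma)}2.$$
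By \eqref{eqrb}, the right side is zero for $\kappa=2$ and non-negative for $\kappa\ge3$. This contradicts \eqref{eqsum}.
\endproof

\begin{prop}\label{prop3}
If there is an atomic form $\phi$ of degree $1$, then $r\le4$.
\end{prop}

\proof
By Proposition \ref{prop2} it is enough to exclude $r=5$. Write $\nu_X$ for $\nu_X(\phi)$. If $\nu_H\ge1$ for all $H$, a power of a non-zero coefficient of $\phi$ would be a polynomial of negative degree. So we may fix $H\in\A$ such that $\nu=\nu_H$ satisfies $0<\nu<1$. Put $y=\ell_H$.

The leading term of $\phi$ along $H$ is closed and homogeneous of degree $\nu$ in $y$. It is therefore $d(y^\nu f)$ for a non-zero twisted function $f$ on $H$, homogeneous of degree $-\nu$. Up to a constant, $f=\prod_PP^{e_P}$, with the $P$ distinct irreducible homogeneous polynomials on $H$. The exponent $e_P$ is a non-negative integer unless $P$ defines a hyperplane of $\A(H,0)$.

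Let $X=\{y=z=0\}$ be a hyperplane of $\A(H,0)$, and let $e_X$ be its exponent in $f$. Complete $y,z$ to coordinates $(y,z,x)$ and put $y=tz$. Near a general point of $t=z=0$, the coefficient of $dt/t$ in $\phi$ is $t^\nu z^{\nu_X}g(t,z,x)$ with $g$ holomorphic. Comparing leading terms in $t$, we get
$$\nu z^\nu f(z,x)=z^{\nu_X}g(0,z,x),\qquad\text{so that}\qquad e_X\in\nu_X-\nu+\Z_{\ge0}.$$

Suppose that $X$ is active. Then either $e_X\ge1-\nu>0$, or $e_X=-\nu$. In the second case $z^\nu f$ restricts to a non-zero constant on $X$, because $\spe_X\phi=\phi_X\otimes1$ does not depend on $x$.

Suppose that $X$ is not active. Let $G=\phi(\xi)$, where $\xi=y\partial_y+z\partial_z$. The field $\xi$ is tangent to each $H'\supset X$, so $G/\prod_{H'\supset X}\ell_{H'}^{\nu_{H'}}$ is holomorphic near a general point of $X$. As $\phi$ is closed, $dG$ is the Lie derivative of $\phi$ along $\xi$, and this has order exactly $\nu_X$ because $\nu_X\ne0$. Hence
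$$\nu_X\ge\nu_X(G)\ge\sum_{H'\supset X}\nu_{H'}>\nu,$$
and again $e_X>0$.

Regard the linear factors of $f$ with non-zero exponent as points of $\PP(H^*)=\PP^3$. They include the equations of all the hyperplanes of $\A(H,0)$, so they span. Call a point red if its exponent is $-\nu$. Otherwise call it blue, and give it the mass $e_P/\nu>0$. There is a red point, since $\deg f<0$.

Take a line through a red point $z$, with $\kappa$ red points and blue mass $\sigma$. It defines a hyperplane inside $X=\{z=0\}\subset H$. The constant function $(z^\nu f)|_X$ has order zero along this hyperplane. Dividing by $\nu$, we obtain
$$\kappa-1=\sigma+\sum_{\deg P\ge2}m_P\,e_P/\nu,$$
where $m_P\in\Z_{\ge0}$ is the order of $P|_X$ along the hyperplane. Every non-zero term of the last sum is at least $1/\nu>1$. So \eqref{eqrb} holds, contrary to Lemma \ref{lem4}.
\endproof

\subsection{Proof of Proposition \ref{prop1}}

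\proof
We use induction on $j$. There is no non-zero form of degree $0$, since the exponents are not integers. Let $\omega\ne0$ have degree $j\ge1$. Choose an edge $X$ which is minimal with the property that $\spe_X\omega$ has a non-zero component of bidegree $(j-i,i)$ for some $i\ge1$. The edge $E$ has this property, and $0$ does not. Write the component as $\sum_l\omega_l\otimes\phi_l$, with the $\omega_l$ linearly independent and the $\phi_l$ non-zero.

For an edge $Z$ with $0\ne Z\subsetneq X$, the form $\spe_Z\omega$ has degree $0$ in its second factor. By \eqref{eqcoass}, so does each $\spe_Z\phi_l$. Thus $\phi_l$ is an atomic form of degree $i$ for $\A(X,0)$. Propositions \ref{prop2} and \ref{prop3} give $\dim X\le4i$.

If $X=E$, we are done. Otherwise $\omega_l$ is a non-zero form of the first kind and of degree $j-i$ for $\A(E,X)$, whose exponents are again not integers. By induction $\codim X\le4(j-i)$, and so $r\le4j$.
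\endproof

\section{Determination of the Hodge types} \label{sec5}

We start with three constructions. Let $\be=\exp(-2\pi\sqrt{-1}\,\al)$ have order $m>1$, with $0<\al<1$. We say that $(n,j;p,q)$ is \emph{realized} by $\be$ if $h^{p,q}(H^j(F),\be)\ne0$ for some essential arrangement in $\PP^n$ defined over $\Q$. Put
$$P(z,y)=\prod_{s=1}^{2m}(z-sy),\qquad C=\C\setminus\{1,\dots,2m\},$$
and let $L_C$ be the local system on $C$ with exponent $\al$ at each puncture. It has no monodromy at infinity, and its cohomology is concentrated in degree $1$.

The form $P(z,1)^{\al-1}z^e\,dz$ is of the first kind for $0\le e\le2m(1-\al)-2$, a range which contains $e=0$. For $e=2m(1-\al)-1$ it has a simple pole at infinity. The same holds with $1-\al$ in place of $\al$. Using complex conjugation, we see that all three types $(1,0)$, $(0,1)$ and $(1,1)$ occur in $H^1(C,L_C)$.

\begin{ex}\label{ex2}
Suppose that $\A$ realizes $(n,j;p,q)$. Choose $H\in\A$ and a new variable $z$, and consider the arrangement with equation $Q\cdot P(z,\ell_H)$. This is a parallel connection, as used in \cite{DS}. The coordinate $z/\ell_H$ identifies its projective complement with $M\times C$, and its local system with $L\boxtimes L_C$. By the K\"unneth formula it realizes
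$$(n+1,j+1;p+p',q+q')\quad\text{for }(p',q')=(1,0),\ (0,1),\ (1,1).$$
We call this a \emph{step of type} $(p',q')$. It does not change $n-j$.
\end{ex}

\begin{ex}\label{ex3}
Let $n\ge2$ and $Q=\prod_{l=1}^nP(x_l,x_0)$. The hyperplane $x_0=0$ meets $M$ in a torus $T$ on which $L$ is trivial, and $M\setminus T=C^n$. The cohomology of $C^n$ with coefficients in $L$ is concentrated in degree $n$. So the Gysin sequence gives an injection $H^0(T,\C)(-1)\to H^2(M,L)$. Thus every $\be\ne1$ realizes $(n,2;1,1)$.
\end{ex}

\begin{ex}\label{ex4}
The Coxeter arrangements of types $A_2$, $A_3$ and $D_4$ carry well known $3$-nets, see \cite{PY}. That is, $Q=Q_1Q_2Q_3$ with $Q_1+Q_2+Q_3=0$, where $(Q_1,Q_2)$ is respectively
$$(x,\ y),\qquad(x^2-y^2,\ y^2-z^2),$$
$$\big((x^2-y^2)(z^2-t^2),\ (x^2-z^2)(t^2-y^2)\big).$$
The map $(Q_1,Q_2)$ sends $F$ dominantly to the affine elliptic curve $uv(u+v)=-1$. The form $u\,dv-v\,du$ is holomorphic on the completion of this curve. Its pull-back is a non-zero class of type $(1,0)$, with eigenvalue $\be_0=\exp(4\pi\sqrt{-1}/3)$ in all three cases.

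Take a product of $s$ of these arrangements. Its rank can be any integer from $2s$ to $4s$. Its $\be_0$-eigenspace is the tensor product of those of the factors with $H^*((\C^*)^{s-1})$, see \cite[Theorem 1.4]{D}. Hence $\be_0$ realizes $(s+e,s;s,0)$ whenever $s-1\le e\le3s-1$.
\end{ex}

\subsection{Proof of Theorem \ref{thm3}}

\proof
Suppose that $h^{p,q}(H^j(F),\be)\ne0$ with $\be\ne1$. Since $F$ is smooth, we have $p,q\le j\le p+q$. If (a) fails, then after complex conjugation we may assume that $p=j$. Theorem \ref{thm2} (ii) gives an edge $X$ with $\dim X\ge q$, such that $\Omega(E,X)$ has a non-zero element of degree $j-\dim X$. By Proposition \ref{prop1},
$$n+1-\dim X\le4(j-\dim X).$$
Therefore $n+1-j\le3(j-\dim X)\le3(j-q)$, which is (b).

Conversely, put $e=n-j$. In case (a) we have $j\ge2$. Start from $(e+2,2;1,1)$, which is realized in Example \ref{ex3}. Apply $j-1-q$ steps of type $(1,0)$, then $j-1-p$ steps of type $(0,1)$, and $p+q-j$ steps of type $(1,1)$. These $j-2$ steps lead to $(n,j;p,q)$.

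In case (b) we may assume that $p=j$. Put $c=j-q$, so that $0\le e\le3c-1$. The intervals $[s-1,3s-1]$ with $1\le s\le c$ cover $[0,3c-1]$. So Example \ref{ex4} realizes $(s+e,s;s,0)$ for some $s$ with $1\le s\le c$. Now $c-s$ steps of type $(1,0)$ and $q$ steps of type $(1,1)$ lead to $(n,j;j,q)$.
\endproof

Corollary \ref{cor1} follows. Each $w$ with $j\le w\le2j-2$ is the weight of a type as in (a). The only types of weight $2j-1$ are $(j,j-1)$ and $(j-1,j)$, and for these (b) reads $n-j\le2$. The type $(j,j)$ satisfies neither condition.

\end{document}
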